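\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Termination of Flips]{Termination of Flips for Varieties Fibered by Good Minimal Models}
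\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt pair of any dimension and $X\rightarrow U$ an algebraic fiber space whose general fiber is a good minimal model. We show that every minimal model program over $U$ terminates, whichever extremal rays are chosen, if the very general fiber of the relative Iitaka fibration has irregularity zero and satisfies Morrison's conjecture on the nef cone. Nothing is assumed about its movable cone or about the degenerate fibers. In particular, termination holds for families of anticanonical divisors in Fano manifolds of dimension at least four.
\end{abstract}

\maketitle

For a klt pair with pseudo-effective log canonical divisor, the minimal model program makes two predictions:
\begin{itemize}
\item {\bf Existence of good minimal models}: \emph{Some} sequence of flips and divisorial contractions makes the log canonical divisor semiample.
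\item {\bf Termination of flips}: \emph{Every} such sequence is finite.
\end{itemize}
A proof of the first is given in the recent preprint \cite{HJL}. By \cite[Proposition 2.5]{Lai}, it implies that programs with scaling of an ample divisor terminate. Much less is known when the extremal rays are arbitrary. The known cases include
\begin{itemize}
\item threefolds by \cite{Ka92}, fourfolds by \cite{OAI}, and hence effective pairs of dimension five by \cite{Bir}, and
\item pairs with big boundary, and hence pairs of log general type, by \cite{Has}.
\end{itemize}
We prove the following results, which need neither a bound on the dimension nor any bigness:
\begin{itemize}
\item Flips which avoid the generic fiber of a fibration terminate, if the very general fiber has irregularity zero and its nef cone is spanned by finitely many semiample divisors (Theorem \ref{VER}).
\item Every minimal model program terminates, if the very general fiber of the Iitaka fibration is already minimal, has irregularity zero and satisfies the conjecture below (Theorems \ref{IF} and \ref{Main}).
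\end{itemize}

\smallskip

The condition on the fiber is {\bf Morrison's cone conjecture} (\cite{Mo}, \cite{Ka97}, \cite{To}).
\begin{conjecture}\label{MC} Let $(F,\Delta_F)$ be a projective klt pair with $K_F+\Delta_F\sim_\QQ0$. Then $\Aut(F,\Delta_F)$ acts on the cone of effective nef classes with a rational polyhedral fundamental domain.
\end{conjecture}
\noindent This concerns one variety and its biregular automorphisms. It is known, for example,
\begin{itemize}
\item for smooth anticanonical divisors in Fano manifolds of dimension at least four, by Koll\'ar's appendix to \cite{Bo}, and
\item for Schoen's threefolds and their higher dimensional analogues, by \cite{GM} and \cite{GLW}.
\end{itemize}
Already in the first case the movable cone can have infinitely many chambers \cite{CO}. We use neither Kawamata's conjecture on the movable cone nor the finiteness of minimal models. Thus we obtain the following unconditional statement for the two fibrations studied in \cite{Lai}.

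\begin{cor}\label{FANO} Let $f:X\rightarrow B$ be an algebraic fiber space with $X$ smooth and projective, whose general fiber is an anticanonical divisor in a Fano manifold of dimension at least four. If $f$ is the Iitaka fibration or the Stein factorization of the Albanese morphism, then every minimal model program of $X$ terminates with a good minimal model.
\end{cor}

Han, Qi and Zhuang \cite{HQZ} bounded the local volumes, and so the Cartier indices, along a minimal model program of general type. We follow their strategy. By an argument of Shokurov \cite{Sh} and Landi's semicontinuity theorem \cite{Lan}, a bound on the index gives termination. Without bigness, the difficulty is that the polarizations of the successive models can degenerate at several different rates. We handle this by considering the rational functions whose polar divisors have uniformly bounded singularities on all the models. They form a field, and we show that it is the whole function field.

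\smallskip

Section 1 fixes notation and states the results that we quote. Section 2 contains lemmas on flips, derivations and ample cones. The bound on the index is proved in section 3 and applied in section 4.

\begin{remark} We do not prove termination for all pseudo-effective pairs. Our theorems leave open the case where the general fiber is not yet minimal, and the case where Conjecture \ref{MC} is unknown for it.
\end{remark}

\section{Preliminaries}

Varieties are projective over $\CC$, except for generic fibers. We follow \cite{KM} for the minimal model program and \cite{Laz} for multiplier ideals. A \emph{pair $(X,\Delta)$ over $U$} is a normal $\QQ$-factorial variety with an effective $\QQ$-divisor and a morphism to a variety $U$. Its fibers are not required to be $\QQ$-factorial.

\smallskip

A \emph{valuation} of a function field $\KK$ always means $v=\ord_E$, where $E$ is a prime divisor on a normal model of $\KK$. For a $\QQ$-Cartier divisor $D$ on a model of $\KK$ or of a subfield, $v(D)$ is the coefficient of $E$ in the pullback of $D$. We write $A_{X,\Delta}(v)$ for the log discrepancy, and $A_X=A_{X,0}$. A flip or divisorial contraction does not decrease $A_{X,\Delta}(v)$, and increases it strictly if the center of $v$ lies in the exceptional locus \cite[Lemma 3.38]{KM}.

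\begin{lem}\label{CMP} Let $(X,\Delta)$ be a klt pair with function field $\KK$.
\begin{enumerate}
\item For a $\QQ$-Cartier divisor $D$ on a model of $\KK$, there is a constant $C$ such that $|v(D)|\leq CA_{X,\Delta}(v)$ for all $v$. This applies to principal divisors in particular.
\item For another klt pair $(X',\Delta')$ with function field $\KK$, there is a constant $C$ such that $A_{X',\Delta'}\leq CA_{X,\Delta}$.
\end{enumerate}
\end{lem}
\begin{proof} Take a common log resolution $W$ and let $K_W+\Delta_W$ be the pullback of $K_X+\Delta$. For small $\epsilon>0$ the coefficients of $\Delta_W\pm\epsilon D$ are less than one, so $A_{X,\Delta}(v)\mp\epsilon v(D)>0$. This proves (1). The difference of the two functions in (2) is $v\mapsto v(D)$ for a divisor $D$ on a common resolution.
\end{proof}

For a point $\eta\in X$ of positive codimension, $\mld_\eta(X,\Delta)$ is the minimum of $A_{X,\Delta}(v)$ over the valuations with center $\eta$. We write $\dim\eta$ for the dimension of its closure.

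\begin{thm}\label{LSC} Let $(X,\Delta)$ be a klt pair of dimension $n$.
\begin{enumerate}
\item {\rm (\cite[\S2]{Am99})} A general closed point $x$ of the closure of $\eta$ satisfies $\mld_x=\mld_\eta+\dim\eta$.
\item {\rm (\cite[Theorem 1.1]{Lan})} The function $x\mapsto\mld_x$ is lower semicontinuous on closed points.
\end{enumerate}
In particular $\mld_\eta\leq n$ for every $\eta$.
\end{thm}

For a valuation $v$ centered at a closed point $x$, put
\begin{align*} \vol(v)=\lim_{t\rightarrow\infty}\frac{n!}{t^n}\dim_\CC\OO_{X,x}/\{\phi\,|\,v(\phi)>t\}.
\end{align*}
The \emph{local volume} $\widehat{\vol}(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(v)^n\vol(v)$ over these valuations. By \cite{LX}, this agrees with the usual infimum over real valuations.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{XZ}}]\label{IND} On a klt pair of dimension $n$, the Cartier index at $x$ of a $\QQ$-Cartier Weil divisor is at most $n^n/\widehat{\vol}(x,X,\Delta)$.
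\end{thm}

\begin{definition} A klt pair $(F,\Delta_F)$ with $K_F+\Delta_F\sim_\QQ0$ is \emph{of Morrison type} if
\begin{enumerate}
\item $H^1(F,\OO_F)=0$, and
\item there is a cone $\Pi\subseteq N^1(F)_\RR$, spanned by finitely many semiample divisors, whose translates under $\Aut(F,\Delta_F)$ cover the ample cone.
\end{enumerate}
\end{definition}

\begin{remark}\label{EX} Conjecture \ref{MC} implies (2), since effective nef divisors on $F$ are semiample by log abundance \cite{HJL}. If $F$ is a smooth anticanonical divisor in a Fano manifold $V$ with $\dim V\geq4$, then $H^1(F,\OO_F)=0$ and restriction identifies the nef cones of $V$ and $F$ \cite[Appendix]{Bo}. So $F$ is of Morrison type by the cone and base point free theorems on $V$, and \cite{HJL} is not needed.
\end{remark}

\section{Preparation}

\subsection{Flips of Bounded Index}

The following argument is due to Shokurov \cite{Sh}, who assumes the ascending chain condition in place of a bound on the index.

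\begin{prop}\label{TER} Let $(X_i,\Delta_i)\dashrightarrow(X_{i+1},\Delta_{i+1})$ be a sequence of flips of klt pairs. If there is an integer $I>0$ such that every $I(K_{X_i}+\Delta_i)$ is Cartier, then the sequence is finite.
\end{prop}
\begin{proof} Suppose that it is infinite. Let $L_i\subset X_i$ be the flipping locus and $L_i^+\subset X_{i+1}$ the flipped locus. By Theorem \ref{LSC}, all minimal log discrepancies lie in the finite set $\frac1I\ZZ\cap(0,n]$. After discarding finitely many flips, we can therefore find $a$ and $d$ such that
\begin{itemize}
\item every point of every $L_i$ has $\mld\geq a$, and
\item for infinitely many $i$, some $d$-dimensional point of $L_i$ has $\mld=a$.
\end{itemize}
Then every point of $L_i^+$ has $\mld>a$.

Let $S_i\subseteq X_i$ be the closure of the set of $d$-dimensional points with $\mld\leq a$. By Theorem \ref{LSC}, every closed point of $S_i$ has $\mld\leq a+d$, and hence every $d$-dimensional point of $S_i$ has $\mld\leq a$. It follows that $\dim(S_{i+1}\cap L_i^+)<d$. As $S_i\setminus L_i\cong S_{i+1}\setminus L_i^+$, restriction in Borel--Moore homology gives
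\begin{align*} H_{2d}(S_i,\QQ)\longrightarrow H^{BM}_{2d}(S_i\setminus L_i,\QQ)\cong H_{2d}(S_{i+1},\QQ).
\end{align*}
This map sends the span of the algebraic classes onto the span of the algebraic classes. It kills the class of any $d$-dimensional subvariety of $S_i\cap L_i$, which is nonzero because $S_i$ is projective. So the dimension of this span never increases and drops infinitely often, a contradiction.
\end{proof}

\subsection{Derivations}

In this part $W$ is a smooth variety with function field $\KK$.

\begin{lem}\label{DER} Let $\partial$ be a $\CC$-derivation of $\KK$, viewed as a rational vector field on $W$.
\begin{enumerate}
\item There is a constant $C$ such that $v(\partial\phi)\geq v(\phi)-CA_W(v)$ for all $\phi\in\KK$ and all $v$.
\item Let $P\subset W$ be a prime divisor which is not a pole of $\partial$. If $\partial c=0$ for some $c\in\KK^*$ with $\ord_P(c)\neq0$, then $\ord_P(\partial\phi)\geq\ord_P(\phi)$ for all $\phi\in\KK$.
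\end{enumerate}
\end{lem}
\begin{proof} Let $v=\ord_E$. Take coordinates $z_1,\dots,z_n$ at a general point of $E=\{z_1=0\}$, and coordinates $x_1,\dots,x_n$ at its image in $W$. The Jacobian $\det(\partial x/\partial z)$ has order $A_W(v)-1$ along $E$, and each $\partial/\partial z_l$ lowers $v$ by at most one. By Cramer's rule, each $\partial/\partial x_l$ lowers $v$ by at most $A_W(v)$. Now (1) follows from Lemma \ref{CMP} applied to the polar divisor of $\partial$.

For (2), write $c=z^ew$, where $z$ is a local equation of $P$, $w$ is a unit and $e\neq0$. Then $\partial z/z=-\partial w/(ew)$ is regular along $P$, and the claim follows from the Leibniz rule.
\end{proof}

The next lemma uses the generalized Wronskians familiar from Diophantine approximation.

\begin{lem}\label{WR} Let $\CC\subseteq\TT\subseteq\KK$ be a subfield which is algebraically closed in $\KK$, and let $e_1,\dots,e_N\in\KK$ be linearly independent over $\TT$. There are a constant $C$ and a reduced divisor $\Sigma$ on $W$ such that, for every $\phi=\sum c_be_b$ with $c_b\in\TT$ and for every $b$,
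\begin{enumerate}
\item $v(c_b)\geq v(\phi)-CA_W(v)$ for all $v$, and
\item $\ord_P(c_b)\geq\ord_P(\phi)$ for every prime divisor $P\not\subseteq\Sigma$ of $W$ such that $\ord_P$ is nontrivial on $\TT$.
\end{enumerate}
\end{lem}
\begin{proof} Let $\delta$ range over the compositions of $\TT$-derivations of $\KK$, including the identity. The subspace
\begin{align*} \Big\{\lambda\in\KK^N\ \Big|\ \sum_b\lambda_b\,\delta e_b=0\text{ for all }\delta\Big\}
\end{align*}
is stable under $\TT$-derivations. If it were nonzero, we could take a nonzero element of minimal support with one entry equal to $1$. This element is killed by all $\TT$-derivations, so its entries are algebraic over $\TT$ and lie in $\TT$. That contradicts the independence of the $e_b$.

Hence there are $\delta_1,\dots,\delta_N$ with $\det(\delta_ae_b)\neq0$. Solving the system $\delta_a\phi=\sum_bc_b\,\delta_ae_b$ gives $c_b=\sum_a\rho_{ba}\,\delta_a\phi$, with $\rho_{ba}\in\KK$ independent of $\phi$. Let $\Sigma$ contain the poles of the $\rho_{ba}$ and of the finitely many derivations occurring in the $\delta_a$. Both claims follow from Lemmas \ref{CMP} and \ref{DER}.
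\end{proof}

\subsection{The Ample Cone of the Generic Fiber}

We descend our hypotheses from the very general fiber to the generic fiber. For K3 surfaces, compare \cite[Remark 2.2]{Ka97} and \cite{BLL}.

\begin{lem}\label{GEN} Let $(Y,\Delta_Y)$ be a klt pair and $Y\rightarrow Z$ an algebraic fiber space with generic fiber $(F,\Delta_F)$ over $k=\CC(Z)$.
\begin{enumerate}
\item Suppose that the very general fiber has irregularity zero and that its nef cone is spanned by finitely many semiample divisors. Then there are effective base point free Cartier divisors $D_1,\dots,D_r$ on $F$ such that every ample divisor $H$ on $F$ satisfies $H\sim_\QQ\sum t_jD_j$ for some $t_j\in\QQ_{\geq0}$.
\item Suppose that the very general fiber is of Morrison type. Then the same holds after moving $H$ by an element of $\Aut(F,\Delta_F)$, which depends on $H$.
\end{enumerate}
\end{lem}
\begin{proof} A very general fiber is obtained from the geometric generic fiber $(\bar F,\bar\Delta)$ by an isomorphism $\bar k\cong\CC$ (cf.\ \cite[Lemma 2.1]{Vi}), so the hypotheses hold for $(\bar F,\bar\Delta)$. As $H^1(F,\OO_F)=0$, numerical and $\QQ$-linear equivalence agree on $F$. The sum of the Galois conjugates of an effective semiample divisor on $\bar F$ comes from a semiample divisor on $F$. Thus (1) follows by averaging over the Galois group.

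\smallskip

For (2), let $\Gamma=\Aut(\bar F,\bar\Delta)$. The kernel of its action on $N^1(\bar F)$ preserves a very ample line bundle, so it is a linear algebraic group. It is finite because $\Aut^0(\bar F,\bar\Delta)$ is an abelian variety \cite[Proposition 4.6]{Am05}.

We use two results of Looijenga about a group of lattice automorphisms of $N^1(\bar F)$ which preserves the ample cone. Only finitely many of its elements send an ample class of $\Pi$ into $\Pi$ \cite[Theorem 3.8]{Lo}. If the translates of $\Pi$ cover the ample cone, then the group is finitely generated \cite[\S4]{Lo}. In particular $\Gamma$ is finitely generated, and so the Galois group acts on $\Gamma$ and on $N^1(\bar F)$ through a finite quotient $G$.

Given $H$, choose $\gamma\in\Gamma$ with $\gamma H\in\Pi$. For $\sigma\in G$, the element $\gamma\sigma\gamma^{-1}$ of $\Gamma\rtimes G$ fixes the ample class $\gamma H\in\Pi$, and hence belongs to a finite set independent of $H$. So only finitely many homomorphisms $\sigma\mapsto\gamma\sigma\gamma^{-1}$ occur. Choose $\gamma_1,\dots,\gamma_s$ which realize them. For some $l$, the automorphism $\gamma_l^{-1}\gamma$ commutes with $G$ and is thus defined over $k$. It sends $H$ to a Galois invariant class in $\gamma_l^{-1}\Pi$. We conclude by averaging the generators of these $s$ cones.
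\end{proof}

\section{A Boundedness Theorem}

Let $W$ be a smooth variety of dimension $n$ with function field $\KK$. Let $(X_i,\Delta_i)$, $i\geq1$, be a sequence of klt pairs whose function fields are identified with $\KK$, and put $A_i=A_{X_i,\Delta_i}$. We write $E_i$ for the sum of the prime divisors of $X_i$ which are not divisors on $W$, and $\Pol_i(\phi)$ for the polar divisor of $\phi\in\KK$ on $X_i$. In this section, $C$ denotes a positive constant which may change from line to line, but never depends on $i$ or on a valuation.

\begin{definition} The sequence is \emph{controlled by $W$} if
\begin{align*} A_W(v)\leq CA_i(v)\quad\text{and}\quad v(E_i)\leq CA_i(v)
\end{align*}
for all $i$ and $v$. A function $\phi\in\KK$ is \emph{tame} if, for a constant $C$ depending on $\phi$, we have $v(\Pol_i(\phi))\leq CA_i(v)$ for all $i$ and $v$.
\end{definition}

\begin{thm}\label{BDD} Let $(X_i,\Delta_i)$ be a sequence controlled by $W$. Let $W\rightarrow Z$ be a surjective morphism such that every element of $k=\CC(Z)$ is tame. Let $V_1,\dots,V_r\subset\KK^*$ be finite sets containing $1$, and put $d_j(u)=-\min_{\psi\in V_j}u(\psi)\geq0$. Suppose that there are ample $\QQ$-divisors $H_i$ on $X_i$ and numbers $t_{ij}\in\QQ_{\geq0}$ with
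\begin{align}\label{HYP} u(H_i)=\sum_{j=1}^rt_{ij}\,d_j(u)\quad\text{for every valuation $u$ which is trivial on $k$.}
\end{align}
Then there is an integer $I>0$ such that $ID$ is Cartier for every $i$ and every Weil divisor $D$ on $X_i$.
\end{thm}

No condition is imposed on the ratios of the $t_{ij}$, or on the part of $H_i$ which is vertical over $Z$.

\begin{lem}\label{FLD} For a controlled sequence, the tame functions form a subfield $\TT$ which is algebraically closed in $\KK$.
\end{lem}
\begin{proof} The polar divisors of $\phi+\psi$ and $\phi\psi$ are at most $\Pol_i(\phi)+\Pol_i(\psi)$. For $\phi\neq0$ we have $\Pol_i(1/\phi)=\Pol_i(\phi)+\dv(\phi)$, and $v(\phi)\leq CA_W(v)\leq CA_i(v)$ by Lemma \ref{CMP}. So $\TT$ is a field. If $\phi$ satisfies a monic equation with coefficients $a_l\in\TT$, then $\Pol_i(\phi)\leq\sum\Pol_i(a_l)$.
\end{proof}

\begin{lem}\label{VOL} If the sequence is controlled and $\TT=\KK$, then the conclusion of Theorem \ref{BDD} holds.
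\end{lem}
\begin{proof} Let $y_1,\dots,y_n$ be a transcendence basis of $\KK$ over $\CC$, and put $B_i=\sum_l\Pol_i(y_l)$. Let $v$ be centered at a closed point $x\in X_i$. For $m$ sufficiently divisible, let $b$ be a local equation of $mB_i$ at $x$. Then $v(b)\leq CmA_i(v)$.

Let $p$ be a nonzero complex polynomial of degree at most $m$. Then $b\,p(y)\in\OO_{X_i,x}$. Applying at most $m$ of the derivations $\partial/\partial y_l$ turns $p(y)$ into a nonzero constant, so $v(p(y))\leq CmA_W(v)$ by Lemma \ref{DER}. Thus $\OO_{X_i,x}$ has a subspace of dimension $\binom{m+n}{n}$ whose nonzero elements have order at most $CmA_i(v)$, where $C$ is independent of $m$. Letting $m\rightarrow\infty$, we get $A_i(v)^n\vol(v)\geq C^{-n}$. Theorem \ref{IND} now bounds the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BDD}] Suppose that the indices are unbounded. We may assume that they are unbounded on every subsequence. Passing to a subsequence can only enlarge $\TT$. We choose one for which $\TT$ has maximal transcendence degree. By Lemma \ref{FLD}, no further subsequence changes $\TT$. By Lemma \ref{VOL}, we have $k\subseteq\TT\neq\KK$. We will find a tame function outside $\TT$.

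\smallskip

Step 1: Normalization of $H_i$. Let $J$ be the set of $j$ with $V_j\not\subseteq\TT$. If $u$ is trivial on $\TT$, then $d_j(u)=0$ for $j\notin J$, so
\begin{align}\label{HOR} u(H_i)=\sum_{j\in J}t_{ij}\,d_j(u).
\end{align}
For each $i$, some $t_{ij}$ with $j\in J$ is positive. Otherwise every $\phi\in H^0(X_i,mH_i)\subset\KK$ would satisfy $u(\phi)\geq0$ for all such $u$, and would be algebraic over $\TT$. As $H_i$ is ample, this would give $\TT=\KK$. After rescaling $H_i$, passing to a subsequence and renumbering, we may assume that
\begin{align*} 1\in J,\qquad t_{i1}=1,\qquad t_{ij}\leq1\ \text{ for all }j\in J.
\end{align*}

Let $L_i=\sum_{P\subset W}\ord_P(H_i)P$ be the trace of $H_i$ on $W$. Choose finitely many prime divisors of $W$, vertical over $Z$, whose numerical classes span those of all vertical divisors. Let $\Theta$ be a reduced divisor containing them and the poles of all elements of the $V_j$. By \eqref{HYP}, the horizontal part of $L_i$ is supported on $\Theta$. So there is a vertical $\QQ$-divisor $\Xi_i\equiv0$ on $W$ such that $L_i+\Xi_i$ is supported on $\Theta$.

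By the negativity lemma, the pullback of $\Xi_i$ to a common resolution is the pullback of a numerically trivial $\QQ$-divisor on $X_i$. Adding this divisor to $H_i$ preserves ampleness and \eqref{HYP}. Hence we may assume that every $L_i$ is supported on $\Theta$.

\smallskip

Step 2: Approximation of $H_i$ by a principal divisor. We use multiplier ideals as in \cite{DEL}. Fix a very ample divisor $B$ on $W$ such that $B-\Xi$ is ample whenever $0\leq\Xi\leq\Theta$, and fix a divisor $M=K_W+(n+1)B$.

From now on we fix $i$ and a valuation $v$. Choose $m$ such that $mH_i$ is Cartier and base point free. Let $\mathfrak b\subseteq\OO_W$ be the base ideal of $H^0(X_i,mH_i)\subseteq H^0(W,mL_i)$, so that $u(\mathfrak b)=m(u(L_i)-u(H_i))$ for all $u$. Put $\JJ=\JJ(\mathfrak b^{1/m})$. The definition of $\JJ$ and the inclusions $\mathfrak b\subseteq\JJ(\mathfrak b)\subseteq\JJ^m$ of \cite[Theorem 9.5.20]{Laz} give
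\begin{align*} u(L_i)-u(H_i)-A_W(u)\leq u(\JJ)\leq u(L_i)-u(H_i).
\end{align*}
The divisor $\lfloor L_i\rfloor+lB-L_i$ is ample for $l\geq1$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\OO_W(\lfloor L_i\rfloor+M)\otimes\JJ$ is globally generated. So it has a section $\phi\in\KK^*$ with
\begin{align*} v(\phi)+v(\lfloor L_i\rfloor+M)=v(\JJ).
\end{align*}
Since $0\leq L_i-\lfloor L_i\rfloor\leq\Theta$, Lemma \ref{CMP} yields
\begin{align}
u(\phi)+u(H_i)&\geq-CA_W(u)&&\text{for all valuations }u,\label{E1}\\
\ord_P(\phi)+\ord_P(H_i)&\geq0&&\text{for all primes $P\subset W$ not in }M,\label{E2}\\
v(\phi)+v(H_i)&\leq CA_W(v).\label{E3}
\end{align}

\smallskip

Step 3: Replacing $\phi$ by an element of $\TT$. Fix a variety $T$ with function field $\TT$ and a resolution $W_1\rightarrow W$ such that $W_1\rightarrow T$ is a morphism. Let $G$ be its generic fiber. The prime divisors of $G$ are the prime divisors $P$ of $W_1$ for which $\ord_P$ is trivial on $\TT$. By \eqref{HOR} they satisfy $\ord_P(H_i)\leq\sum_{j\in J}d_j(\ord_P)$. The right side is independent of $i$ and vanishes for all but finitely many $P$.

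We apply \eqref{E1} to the finitely many $P$ which are exceptional over $W$ or are components of $M$, and \eqref{E2} to the others. This shows that $\phi\in H^0(G,B_G)$ for a divisor $B_G$ on $G$ which is independent of $i$ and $v$. Fix a $\TT$-basis $e_1,\dots,e_N$ of this space, and let $\Sigma$ be the divisor given by Lemma \ref{WR}.

Write $\phi=\sum c_be_b$. Choose $b$ with $v(c_be_b)\leq v(\phi)$, and set $c=c_b\in\TT^*$ and $R=H_i+\dv(c)$ on $X_i$. By Lemmas \ref{CMP} and \ref{WR}, the estimates \eqref{E1}--\eqref{E3} become
\begin{align}
u(R)&\geq-CA_W(u)&&\text{for all valuations }u,\label{F1}\\
\ord_P(R)&\geq0&&\text{for all primes $P\subset W$ not in $M$ or $\Sigma$}\label{F2}\\
&&&\text{with $\ord_P$ nontrivial on }\TT,\notag\\
v(R)&\leq CA_W(v).\label{F3}
\end{align}

\smallskip

Step 4: A new tame function. Fix $\psi\in V_1\setminus\TT$. Let $Q_1,\dots,Q_s$ be those components of $M$, $\Sigma$ and $\dv_W(\psi)$ whose valuations are nontrivial on $\TT$. For each $l$, fix $\theta_l\in\TT$ with a pole along $Q_l$. These choices are independent of $i$ and $v$. We claim that
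\begin{align}\label{KEY} \Pol_i(\psi)\leq R+C\Big(E_i+\sum_{l=1}^s\Pol_i(\theta_l)\Big).
\end{align}
Let $P$ be a prime divisor of $X_i$. There are three cases.
\begin{itemize}
\item If $\ord_P$ is trivial on $\TT$, then $\ord_P(c)=0$. By \eqref{HOR} we get $\ord_P(R)\geq d_1(\ord_P)\geq\max\{0,-\ord_P(\psi)\}$.
\item If $P$ is a component of $E_i$ or one of the $Q_l$, then it has coefficient at least one in the bracket. Moreover $A_W(\ord_P)\leq CA_i(\ord_P)\leq C$. So $\ord_P(R)\geq-C$ by \eqref{F1}, and $|\ord_P(\psi)|\leq C$ by Lemma \ref{CMP}.
\item Otherwise $\ord_P(\psi)=0$, and $\ord_P(R)\geq0$ by \eqref{F2}.
\end{itemize}
This proves \eqref{KEY}. As $X_i$ is $\QQ$-factorial, we may evaluate $v$ on both sides. The sequence is controlled and the $\theta_l$ are tame, so \eqref{F3} gives $v(\Pol_i(\psi))\leq CA_i(v)$. The divisor $R$ depends on $i$ and $v$, but the constant does not. Hence $\psi$ is tame, a contradiction.
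\end{proof}

\section{Main Theorems}

We now verify the hypotheses of Theorem \ref{BDD} along a minimal model program.

\subsection{Vertical Flips}

The first application allows fibers of any Kodaira dimension.

\begin{thm}\label{VER} Let $(X,\Delta)$ be a klt pair and $X\rightarrow U$ an algebraic fiber space. Suppose that the very general fiber has irregularity zero and that its nef cone is spanned by finitely many semiample divisors. Then every sequence of $(K_X+\Delta)$-flips over $U$ whose flipping loci do not dominate $U$ is finite.
\end{thm}
\begin{proof} Let $(X_i,\Delta_i)$ be an infinite such sequence and $W$ a resolution of $X$. Then $E_i=0$ and $A_W\leq CA_{X,\Delta}\leq CA_i$, so the sequence is controlled by $W$. The poles of an element of $k=\CC(U)$ on any $X_i$ are bounded by the pullback of one fixed Cartier divisor on $U$. So the elements of $k$ are tame by Lemma \ref{CMP}.

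All the $X_i$ have the same generic fiber $F$. Take $D_1,\dots,D_r$ as in Lemma \ref{GEN}(1), and let $V_j$ be a $k$-basis of $H^0(F,D_j)$ containing $1$. A valuation $u$ which is trivial on $k$ has its center on $F$, and $u(D_j)=d_j(u)$ because $D_j$ is base point free. After adding a $\QQ$-principal divisor to an ample divisor $H_i$ on $X_i$, we have $H_i|_F=\sum t_{ij}D_j$. This gives \eqref{HYP}. The coefficients of the $\Delta_i$ have a common denominator, so Theorem \ref{BDD} contradicts Proposition \ref{TER}.
\end{proof}

\subsection{Iitaka Fibration}

\begin{thm}\label{IF} Let $(X,\Delta)$ be a klt pair over $U$ with a good minimal model $\phi:X\dashrightarrow Y$ over $U$. Let $g:Y\rightarrow Z$ be the algebraic fiber space over $U$ defined by $K_Y+\Delta_Y$. Suppose that
\begin{enumerate}
\item $\phi^{-1}$ is an open immersion on $g^{-1}(Z^\circ)$ for some nonempty open set $Z^\circ\subseteq Z$, and
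\item the very general fiber of $(Y,\Delta_Y)\rightarrow Z$ is of Morrison type.
\end{enumerate}
Then every $(K_X+\Delta)$-minimal model program over $U$ terminates with a good minimal model. Moreover, the Cartier indices of the Weil divisors on all varieties occurring in all these programs are bounded.
\end{thm}
\begin{proof} Let $(X_i,\Delta_i)$ be any sequence of pairs, each obtained from $(X,\Delta)$ by finitely many steps of some minimal model program over $U$. By Proposition \ref{TER} and \cite[Proposition 2.4]{Lai}, it suffices to bound the indices on this sequence. Write $A_0$, $A_i$ and $A_Y$ for the log discrepancies of $(X,\Delta)$, $(X_i,\Delta_i)$ and $(Y,\Delta_Y)$. Lemma \ref{CMP} gives
\begin{align}\label{AY} A_Y\leq CA_0\leq CA_i.
\end{align}
Let $k=\CC(Z)$ and let $(F,\Delta_F)$ be the generic fiber of $g$.

\smallskip

Step 1: Pluricanonical divisors. Choose an ample divisor $B$ on $U$, and denote its pullbacks also by $B$, such that $K_Y+\Delta_Y+B\sim_\QQ g^*D_Z$ with $D_Z$ ample. For $m$ sufficiently divisible and $\Lambda\in|mD_Z|$, there is a rational $m$-canonical form $\omega$ with $\dv_Y(\omega)+m\Delta_Y+mB=g^*\Lambda$. Put $\Lambda_i=\dv_{X_i}(\omega)+m\Delta_i+mB$. For $v=\ord_E$ we have
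\begin{align}\label{CR} v(\Lambda_i)+mA_i(v)=\ord_E(\omega)+m+m\,v(B)=v(\Lambda)+mA_Y(v).
\end{align}
A prime divisor $P$ of $X_i$ satisfies $A_i(\ord_P)=A_0(\ord_P)\leq A_Y(\ord_P)$, with strict inequality if $P$ is one of the finitely many $\phi$-exceptional divisors. So $\Lambda_i$ is effective, and the sum $N_i$ of the $\phi$-exceptional divisors on $X_i$ satisfies $N_i\leq C\Lambda_i$.

For fixed $\Lambda$, Lemma \ref{CMP}, \eqref{AY} and \eqref{CR} give $v(\Lambda_i)\leq CA_i(v)$. Hence
\begin{align}\label{NI} v(N_i)\leq CA_i(v).
\end{align}
Every element of $k$ is a ratio of two sections of some $mD_Z$, so its polar divisor on $X_i$ is bounded by $\Lambda_i$ for a fixed $\Lambda$. Thus the elements of $k$ are tame.

Choosing $\Lambda$ with $v(\Lambda)=0$ in \eqref{CR}, we also see that $A_0\leq A_i\leq A_Y$. These three functions agree on valuations centered in $g^{-1}(Z^\circ)$, by (1). So no step of the program modifies this open set, and it is an open subset of each $X_i$.

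\smallskip

Step 2: Automorphisms. An element $\gamma\in\Aut(F,\Delta_F)$ acts on $\KK=\CC(X)$ and fixes $k$. The form $\omega$ induces a generator of the one-dimensional space $H^0(F,m(K_F+\Delta_F))$, so $\gamma^*\omega=\zeta\omega$ with $\zeta\in k^*$. The log pluricanonical representations of a projective klt pair with semiample log canonical divisor have finite image \cite[Theorem 1.1]{FG}. Applied to the geometric generic fiber, this shows that $\zeta$ is a root of unity. Since $v(B)$ and $v(\Lambda)$ depend only on $v|_k$, it follows from \eqref{CR} that $A_Y$ is invariant under $\gamma$.

Let $H_i$ be ample on $X_i$. By Step 1 it restricts to an ample divisor on $F$. Take $D_1,\dots,D_r$ as in Lemma \ref{GEN}(2), and choose $\gamma_i\in\Aut(F,\Delta_F)$ which moves $H_i|_F$ into the cone that they span. We now \emph{change the identification of $\CC(X_i)$ with $\KK$ by $\gamma_i$}. Then \eqref{HYP} can be arranged exactly as in the proof of Theorem \ref{VER}.

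The inequality $A_Y\leq CA_i$ is preserved, because $A_Y$ is invariant. The inequality \eqref{NI} and the tameness of $k$ are preserved, because they involve only $X_i$ and the subfield $k$, which $\gamma_i$ fixes.

\smallskip

Step 3: Control. Since $(Y,\Delta_Y)$ is klt, there is a resolution $W\rightarrow Y$ on which every valuation with $A_Y\leq1$ is a divisor \cite[Proposition 2.36]{KM}. We have $A_W\leq CA_Y\leq CA_i$. A prime divisor of $X_i$ outside $N_i$ was a divisor on $Y$ before the change of identification, so it had $A_Y\leq1$. By invariance it still has $A_Y\leq1$, and so it is a divisor on $W$. Thus $E_i\leq N_i$, and the sequence is controlled by $W$ by \eqref{NI}. Theorem \ref{BDD} completes the proof.
\end{proof}

\subsection{Fiber Spaces and the Albanese Morphism}

\begin{thm}\label{Main} Let $(X,\Delta)$ be a klt pair and $f:X\rightarrow U$ an algebraic fiber space such that $K_X+\Delta$ is semiample on the general fiber. Suppose that the very general fiber of the resulting relative Iitaka fibration is of Morrison type. Then every $(K_X+\Delta)$-minimal model program over $U$ terminates with a good minimal model.
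\end{thm}
\begin{proof} The divisor $K_X+\Delta$ is semiample over a nonempty open set $U^\circ\subseteq U$. A klt pair which has a good minimal model over $U^\circ$ has one over $U$, by \cite[Theorem 1.1]{HX}. By \cite[Propositions 2.4 and 2.5]{Lai}, a program with ample scaling ends with a good minimal model $\phi:X\dashrightarrow Y$. No curve over $U^\circ$ is $(K_X+\Delta)$-negative, so $\phi$ is an isomorphism over $U^\circ$. Hence Theorem \ref{IF} applies.
\end{proof}

\begin{cor}\label{ALB} Let $f:X\rightarrow B$ be an algebraic fiber space with $X$ smooth, whose very general fiber $(F,0)$ is of Morrison type. If $f$ is the Iitaka fibration or the Stein factorization of the Albanese morphism, then every minimal model program of $X$ terminates with a good minimal model.
\end{cor}
\begin{proof} In the Albanese case $B$ contains no rational curves. Every negative extremal ray is spanned by a rational curve, so every program is a program over $B$, and Theorem \ref{Main} applies.

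In the Iitaka case, $X$ has a good minimal model by \cite[Theorem 4.4]{Lai}. As above, we obtain one, $\phi:X\dashrightarrow Y$, from a program with scaling. Let $g:Y\rightarrow Z$ be its canonical fibration. An effective pluricanonical divisor on $X$ does not dominate $B$, because $K_F\sim_\QQ0$. The program is an isomorphism outside this divisor. So there is a common nonempty open set $B^\circ$ of $B$ and $Z$ such that $f^{-1}(B^\circ)\rightarrow g^{-1}(B^\circ)$ is an open immersion. This map is proper, and hence an isomorphism. Now apply Theorem \ref{IF} with $U$ a point.
\end{proof}

Corollary \ref{FANO} follows from Corollary \ref{ALB} and Remark \ref{EX}.

\end{document}
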